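\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title[The stable splitting for commuting unitary matrices]
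{An elementary proof of the stable splitting for spaces of commuting unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adem, G\'omez and Gritschacher showed that, once $m!$ is inverted, $\Hom(\Z^n,U(m))$ is stably a wedge of compactified bundles of commuting varieties. We give an elementary proof. The splitting map is explicit and exists after a single suspension. That it is an equivalence comes down to computing the degree of a self-map of a sphere.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
By a theorem of Miller \cite{Miller}, the filtration of $U(m)$ by the rank of $x-1$ splits stably, with Thom spaces over Grassmannians as summands. Adem, G\'omez and Gritschacher \cite{AGG} found the corresponding decomposition of the space $\Hom(\Z^n,U(m))$ of commuting $n$-tuples in $U(m)$. The purpose of this paper is to give a simpler proof of their theorem.

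Let $I=\{0,1\}^n$, and for $a\in I$ put $|a|=\sum_i a(i)$. Let $\cP$ be the set of families $\lambda=(\lambda_a)_{a\in I}$ of non-negative integers with sum $m$, and let $U(\lambda)=\prod_{a}U(\lambda_a)\subseteq U(m)$ be the block diagonal subgroup. Write $C_r(\uf_j)$ for the space of commuting $r$-tuples in the Lie algebra $\uf_j$, with the adjoint action of $U(j)$. A superscript $+$ denotes one-point compactification, and a subscript $+$ a disjoint basepoint.

\begin{thmintro}\label{thm:main}
For all $m,n\geq 1$ there is a based map
\[
\sigma\co \bigvee_{\lambda\in\cP}\Sigma\Bigl(U(m)_+\wedge_{U(\lambda)}\bigwedge_{a\in I}C_{|a|}(\uf_{\lambda_a})^+\Bigr)\longrightarrow \Sigma\bigl(\Hom(\Z^n,U(m))_+\bigr)
\]
which induces an isomorphism on homology with coefficients in $\Z[1/m!]$. In particular, after inverting $m!$ there is a stable equivalence
\[
\Hom(\Z^n,U(m))_+\simeq \bigvee_{\lambda\in\cP}\Bigl(U(m)_+\wedge_{U(\lambda)}\bigwedge_{a\in I}C_{|a|}(\uf_{\lambda_a})^+\Bigr)\,.
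\]
\end{thmintro}

The second assertion is \cite[Theorem A]{AGG}. With $m!$ inverted, it refines an earlier splitting of Adem and Cohen \cite{AC}. The underlying filtration does not split integrally in general \cite[Theorem B]{AGG}, and for $n\geq 2$ the cohomology of $\Hom(\Z^n,U(m))$ has torsion at every prime dividing $m!$ \cite{GH}.

The only earlier proof we know of is that of \cite{AGG}. It replaces commuting varieties by Weyl group quotients $U(j)/T\times_{\Sigma_j}\mathfrak{t}^r$. This uses a comparison theorem of Baird \cite{Baird}, which rests on the Vietoris--Begle theorem and on the cohomology of unordered flag manifolds. To split the quotients, one then needs a stable splitting of the torus that is equivariant for the Weyl group, and a way of inducing equivariant stable maps up from subgroups. The blocks with $|a|=1$ are treated by an equivariant form of Miller's splitting.

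None of these enters our proof of Theorem \ref{thm:main}. We never divide by the Weyl group. Instead we collapse each summand onto an open subset on which the eigenlines come with a preferred order, and which is therefore just the product of a flag manifold and a Euclidean space. Besides linear algebra and elementary algebraic topology, the only result we quote is the triangulation theorem for semialgebraic sets, which \cite{AGG} uses as well.

Several ingredients are borrowed. The filtration and the description of its strata, which we reprove, are from \cite[Section 3]{AGG}. So is the idea of mapping flags and tori into the filtration: the square (\ref{eq:square}) below is the one in \cite[Section 4.3]{AGG}, with ordered flags in all non-zero blocks. For a single matrix our collapse is the classical Pontryagin--Thom map of a regular adjoint orbit. The Jacobian in Lemma \ref{lem:degree} is a Lie algebra version of the one in Weil's proof of the conjugacy of maximal tori (see \cite[Section IV.1]{BtD}). Our contribution is the observation that this collapse can be applied to one matrix of a commuting tuple while the others are held fixed, and that the resulting degree does not depend on those others.

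\subsection{Organisation of the paper}
Section \ref{sec:filtration} sets up the filtration. Section \ref{sec:degree} contains the degree computation and a lemma that applies it in families. Theorem \ref{thm:main} is proved in Section \ref{sec:splitting}. The last subsection, which is not needed for Theorem \ref{thm:main}, recovers the sharper statement of \cite{AGG} about individual summands.

\section{The filtration of $\Hom(\Z^n,U(m))$}\label{sec:filtration}

\subsection{Conventions}
Let $Y$ and $Y'$ be locally compact Hausdorff spaces and let $O\subseteq Y$ be open. A proper map $f\co O\to Y'$ extends to a based map $f^+\co Y^+\to Y'^+$ which sends the complement of $O$ to the basepoint. If $f$ is a homeomorphism, we call $f^+$ the \emph{collapse} onto $O$. We write $\T^k=(S^1)^k$ and $\Sigma Y=Y\wedge S^1$.

The \emph{triangulation theorem} \cite[Theorem 9.2.1]{BCR} says that a compact semialgebraic set has a finite semialgebraic triangulation in which each of finitely many prescribed semialgebraic subsets is a union of open simplices. We apply it to subsets of $\R^N$ by regarding them as subsets of the sphere $(\R^N)^+$, through stereographic projection.

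\subsection{Construction of the filtration}
From now on $X=\Hom(\Z^n,U(m))$. For $x=(x_1,\dots,x_n)\in X$ let $P_i(x)$ be the orthogonal projection onto the image of $x_i-1$. These projections commute, so the images $V_a(x)$ of the projections
\[
P_a(x)=\prod_{a(i)=1}P_i(x)\prod_{a(i)=0}\bigl(1-P_i(x)\bigr)\,,\qquad a\in I\,,
\]
form an orthogonal decomposition of $\C^m$. Each $x_i$ preserves $V_a(x)$. It is the identity there if $a(i)=0$, and does not have the eigenvalue $1$ there if $a(i)=1$. Put
\begin{align*}
X_\lambda&=\{x\in X\mid \dim V_a(x)=\lambda_a\text{ for all }a\in I\}\,,\\
F^k&=\{x\in X\mid \textstyle\sum_i\rk(x_i-1)\leq k\}\,.
\end{align*}
Then $\emptyset=F^{-1}\subseteq F^0\subseteq\dots\subseteq F^{mn}=X$ are compact real algebraic sets. On $X_\lambda$ the sum of the ranks is $\|\lambda\|:=\sum_a|a|\lambda_a$.

\begin{lemma}\label{lem:filtration}
The projections $P_a$ are continuous on $F^k\setminus F^{k-1}$, and this space is the topological disjoint union of the $X_\lambda$ with $\|\lambda\|=k$. Hence
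\[
F^k_+/F^{k-1}_+\cong\bigvee_{\|\lambda\|=k}X_\lambda^+\,.
\]
The pairs $(F^k,F^{k-1})$ and the spaces $X_\lambda^+$ have finite CW-structures.
\end{lemma}

\begin{proof}
The functions $\rk(x_i-1)$ are lower semicontinuous, and their sum is constant on $F^k\setminus F^{k-1}$. So each is locally constant there. It follows that the $P_i$ and the $P_a$ are continuous there, and that $\dim V_a=\operatorname{tr}P_a$ is locally constant. For the last claim, triangulate $X$ so that the $F^k$ are subcomplexes. As open simplices are connected, each $X_\lambda$ is a union of them.
\end{proof}

\subsection{The strata}
Let $\cH(V)$ denote the real vector space of Hermitian operators on a Hermitian space $V$. Let $E_\lambda$ be the space of the following data:
\begin{itemize}
\item an orthogonal decomposition $\C^m=\bigoplus_{a\in I}V_a$ with $\dim V_a=\lambda_a$;
\item for each $a\in I$, commuting operators $A_{a,i}\in\cH(V_a)$, indexed by the $i$ with $a(i)=1$.
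\end{itemize}
We record $V_a$ by its orthogonal projection and extend $A_{a,i}$ by zero to $\C^m$. This makes $E_\lambda$ a real algebraic set.

\begin{proposition}\label{prop:strata}
There are homeomorphisms $X_\lambda\cong E_\lambda$ and
\[
X_\lambda^+\cong U(m)_+\wedge_{U(\lambda)}\bigwedge_{a\in I}C_{|a|}(\uf_{\lambda_a})^+\,.
\]
\end{proposition}

\begin{proof}
The Cayley transform $\gamma(A)=(\sqrt{-1}A-1)(\sqrt{-1}A+1)^{-1}$ is a homeomorphism from $\cH(V)$ onto the space of unitary operators without the eigenvalue $1$. It does not change eigenspaces, so $\gamma$ and $\gamma^{-1}$ preserve commutativity. Define $E_\lambda\to X_\lambda$ by letting $x_i$ act on $V_a$ as $\gamma(A_{a,i})$ if $a(i)=1$, and as the identity otherwise. The inverse is given by $V_a=V_a(x)$ and $A_{a,i}=\gamma^{-1}(x_i|_{V_a})$, and is continuous by Lemma \ref{lem:filtration}.

Identify $\uf_j$ with $\cH(\C^j)$ through multiplication by $\sqrt{-1}$. Translating the standard decomposition of $\C^m$ gives a proper surjection $U(m)\times\prod_aC_{|a|}(\uf_{\lambda_a})\to E_\lambda$ whose fibres are the $U(\lambda)$-orbits. Thus $E_\lambda\cong U(m)\times_{U(\lambda)}\prod_aC_{|a|}(\uf_{\lambda_a})$. Now take one-point compactifications.
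\end{proof}

We identify $X_\lambda$ with $E_\lambda$ from here on.

\section{Regular operators and a degree computation}\label{sec:degree}

\subsection{A single operator}
Let $V$ be a Hermitian space of dimension $j$. Call $A\in\cH(V)$ \emph{regular} if it has $j$ distinct eigenvalues $t_1<\dots<t_j$. On the open set $\cH(V)^{\reg}$ of regular operators, the eigenvalues and eigenlines depend smoothly on $A$. The map
\begin{align*}
\rho\co\{t\in\R^j\mid t_1<\dots<t_j\}&\to\R^j\\
t&\mapsto\bigl(t_1,\log(t_2-t_1),\dots,\log(t_j-t_{j-1})\bigr)
\end{align*}
is a diffeomorphism with positive Jacobian determinant. Define
\[
h\co\cH(V)^{\reg}\to\cH(V)
\]
by keeping the eigenlines of $A$ and replacing the eigenvalue $t_r$ by $\rho(t)_r$. This map is smooth and commutes with unitary conjugation. It is proper, because the space of ordered decompositions into orthogonal lines is compact and $\operatorname{tr}(h(A)^2)=|\rho(t)|^2$. For $j=0$ we take $h$ to be the identity.

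\begin{lemma}\label{lem:degree}
Let $\mathcal{B}\subseteq\cH(V)$ be a set of commuting operators, possibly empty, and let $Z\subseteq\cH(V)$ be the subspace of operators that commute with all of them. Then $h$ maps $Z\cap\cH(V)^{\reg}$ to $Z$, and the resulting self-map $h^+$ of the sphere $Z^+$ has degree $j!$.
\end{lemma}

\begin{proof}
If $A\in Z$ is regular, then every member of $\mathcal{B}$ preserves its eigenlines. So $h(A)\in Z$.

Choose an orthonormal basis in which all members of $\mathcal{B}$ are diagonal. Then $Z$ is the direct sum of the real diagonal matrices and of one copy of $\C$, the $(r,s)$ entry, for each pair $r<s$ such that every member of $\mathcal{B}$ has equal $r$-th and $s$-th diagonal entries.

We count the preimages of a regular diagonal matrix $Y$. A preimage has the same eigenlines as $Y$. Since $\rho$ is bijective, there is exactly one preimage for each ordering of these lines. So there are $j!$ preimages. They are diagonal, and thus all lie in $Z$.

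Let $A$ be one of them. Reorder the basis so that $A=\diag(t)$ with $t_1<\dots<t_j$. Then $Y=\diag(y)$ with $y=\rho(t)$. On diagonal matrices $dh_A$ is $d\rho_t$. Differentiating $h(gAg^{-1})=gYg^{-1}$ at $g=1$ gives $dh_A[\xi,A]=[\xi,Y]$ for all skew-Hermitian $\xi$. So on off-diagonal matrices $dh_A$ multiplies the $(r,s)$ entry by the non-zero real number $(y_r-y_s)/(t_r-t_s)$. Therefore
\[
\det(dh_A|_Z)=\det(d\rho_t)\prod_{(r,s)}\Bigl(\frac{y_r-y_s}{t_r-t_s}\Bigr)^2>0\,,
\]
where the product is over the pairs $r<s$ that occur in $Z$. Each preimage contributes $+1$ to the degree.
\end{proof}

\begin{example}
Let $j=2$. If $Z$ is the plane of diagonal matrices, its regular part consists of two half-planes, and $h$ stretches each of them over the whole plane. If $Z=\cH(V)$, its regular part is a copy of $S^2\times\R^2$, which $h$ maps onto $\R^4$ generically two-to-one. The degree is $2$ in both cases.
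\end{example}

\subsection{Families of vector spaces}
As $\mathcal{B}$ varies, the dimension of $Z$ jumps. The next lemma shows that this does no harm.

\begin{lemma}\label{lem:family}
Let $B$ be a real algebraic set, let $\Lambda(b)$ be a matrix whose entries are polynomials in $b\in B$, and let
\[
E=\{(b,v)\in B\times\R^N\mid \Lambda(b)v=0\}\,.
\]
Let $O\subseteq E$ be open and let $f\co O\to E$ be a proper map over $B$. Suppose that for every $b\in B$ the induced self-map $f_b^+$ of the sphere $E_b^+$ has degree $D\neq0$. Then $f^+\co E^+\to E^+$ induces an isomorphism on homology with coefficients in $\Z[1/D]$.
\end{lemma}

\begin{proof}
By the triangulation theorem, $B$ is partitioned into semialgebraic open simplices $\Delta_1,\dots,\Delta_p$ on each of which $\rk\Lambda(b)$ is constant. List them in order of non-decreasing dimension, so that $\Delta_1\cup\dots\cup\Delta_l$ is closed in $B$ for every $l$. Let $E_l$ be the part of $E$ over this union. The $E_l^+$ are compact semialgebraic sets, hence subcomplexes in a triangulation of $E^+$, and $f^+$ preserves them.

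Over $\Delta_l\cong\R^d$ the family $E$ is a vector bundle, so it is isomorphic to $\R^d\times\R^e$ for some $e$. Thus $E_l^+/E_{l-1}^+\cong S^d\wedge S^e$, and $f^+$ acts on this sphere by $(b,v)\mapsto(b,f^+_b(v))$. The homotopy $(b,v)\mapsto(b,f^+_{ub}(v))$, $u\in[0,1]$, joins this map to $\id\wedge f_0^+$, so its degree is $D$. The lemma follows from the five lemma by induction on $l$.
\end{proof}

\section{The stable splitting}\label{sec:splitting}

\subsection{Sketch of idea}
Let $k=\|\lambda\|$. Applying $h$ to one operator on each $V_a$ with $a\neq 0$ gives a self-map of $X_\lambda^+$. By Section \ref{sec:degree} it is a homology isomorphism once $m!$ is inverted. It factors through $M_+\wedge S^k$, where $M$ is a flag manifold and $S^k$ is the top cell of a torus of eigenvalues. After one suspension this cell splits off the torus, and so the self-map lifts to $F^k$.

\subsection{Statement and corollary}
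By Lemma \ref{lem:filtration}, the closure $\overline{X}_\lambda$ of $X_\lambda$ in $X$ is contained in $X_\lambda\cup F^{\|\lambda\|-1}$, and $X_\lambda$ is open in it. Let
\[
\zeta_\lambda\co(\overline{X}_\lambda)_+\to X_\lambda^+
\]
be the collapse. Put $D_\lambda=\prod_{a\neq0}\lambda_a!$, a divisor of $m!$.

\begin{theorem}\label{thm:section}
For each $\lambda\in\cP$ there is a based map $\sigma_\lambda\co\Sigma X_\lambda^+\to\Sigma(\overline{X}_\lambda)_+$ such that $\Sigma\zeta_\lambda\circ\sigma_\lambda$ induces an isomorphism on homology with coefficients in $\Z[1/D_\lambda]$.
\end{theorem}

The proof is in Section \ref{sec:proof}. We first draw the consequence we are after.

\begin{corollary}\label{cor:splitting}
The map $\sigma\co\bigvee_{\lambda\in\cP}\Sigma X_\lambda^+\to\Sigma X_+$ with components $\sigma_\lambda$ induces an isomorphism on homology with coefficients in $\Z[1/m!]$.
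\end{corollary}

\begin{proof}
The map $\sigma$ sends the wedge of the summands with $\|\lambda\|\leq k$ into $\Sigma F^k_+$. By Lemma \ref{lem:filtration}, the induced map of $k$-th filtration quotients is
\[
\bigvee_{\|\lambda\|=k}(\Sigma\zeta_\lambda\circ\sigma_\lambda)\co\bigvee_{\|\lambda\|=k}\Sigma X_\lambda^+\to\bigvee_{\|\lambda\|=k}\Sigma X_\lambda^+\,.
\]
This is a $\Z[1/m!]$-homology isomorphism by Theorem \ref{thm:section}. Now apply the five lemma and induct on $k$.
\end{proof}

Together with Proposition \ref{prop:strata}, this is the first assertion of Theorem \ref{thm:main}. The second follows by Whitehead's theorem, since all the spaces involved are finite CW-complexes.

\subsection{Proof of Theorem \ref{thm:section}}\label{sec:proof}
Let $k=\|\lambda\|$. Let $M$ be the compact manifold of families $L=(L_{a,r})$ of mutually orthogonal lines in $\C^m$, indexed by $a\neq0$ and $1\leq r\leq\lambda_a$. There are $k$ triples $(a,r,i)$ with $1\leq r\leq\lambda_a$ and $a(i)=1$, and we use them to index the coordinates of $\T^k$ and of $\R^k$. The Cayley transform identifies $\R^k$ with $(S^1\setminus\{1\})^k\subseteq\T^k$. Let $q\co\T^k_+\to S^k$ be the collapse onto this subset.

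\smallskip
\emph{Step 1: from flags to commuting tuples.}
Define $c\co M\times\T^k\to X$ as follows. The $i$-th matrix of $c(L,z)$ acts by the scalar $z_{a,r,i}$ on each line $L_{a,r}$ with $a(i)=1$, and as the identity on the orthogonal complement of these lines. The map $c$ sends the dense subset $M\times\R^k$ into $X_\lambda$, and its complement into $F^{k-1}$. So $c$ takes values in $\overline{X}_\lambda$ and restricts to a proper map $\phi\co M\times\R^k\to X_\lambda$, and the square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
M_+\wedge\T^k_+\ar[r]^-{c_+}\ar[d]_-{\id\wedge q}&(\overline{X}_\lambda)_+\ar[d]^-{\zeta_\lambda}\\
M_+\wedge S^k\ar[r]^-{\phi^+}&X_\lambda^+
}}
\end{equation}
commutes. In terms of $E_\lambda$, the point $\phi(L,y)$ has $V_a=\bigoplus_rL_{a,r}$ for $a\neq0$, and $A_{a,i}$ acts on $L_{a,r}$ by $y_{a,r,i}$.

\smallskip
\emph{Step 2: from commuting tuples to flags.}
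For $a\neq0$, call the operator $A_{a,i}$ with the smallest index $i$ the \emph{leading} operator on $V_a$. Let $O\subseteq X_\lambda$ be the open set on which all leading operators are regular. At a point of $O$, the eigenlines of the leading operators, ordered by increasing eigenvalue, form a point $L\in M$. The other operators on $V_a$ commute with the leading one. They therefore act on the lines $L_{a,r}$ by real scalars, and these scalars are arbitrary. So we obtain a homeomorphism
\[
\tau\co O\to M\times\R^k
\]
by recording $L$, these scalars, and the image under $\rho$ of the increasing list of eigenvalues of each leading operator. The composite $f=\phi\circ\tau\co O\to X_\lambda$ replaces each leading operator $A$ by $h(A)$, and changes nothing else.

\smallskip
\emph{Step 3: the composite is a homology isomorphism.}
Let $B$ be the real algebraic set defined like $E_\lambda$, but with the leading operators omitted. The fibre of $E_\lambda\to B$ over $b$ is the vector space $\prod_{a\neq0}Z_a$, where $Z_a\subseteq\cH(V_a)$ consists of the operators that commute with the non-leading operators on $V_a$. Inside $\cH(\C^m)$, the subspace $Z_a$ is cut out by the linear equations $A=P_aAP_a$ and $[A,A_{a,i}]=0$, where $P_a$ is the projection onto $V_a$ and $A_{a,i}$ is non-leading. Their coefficients are polynomials in $b$.

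The proper map $f$ is a map over $B$, and $f_b^+$ is the smash product of the maps $h^+\co Z_a^+\to Z_a^+$. By Lemma \ref{lem:degree} its degree is $D_\lambda$ for every $b$. By Lemma \ref{lem:family}, $f^+=\phi^+\circ\tau^+$ is a $\Z[1/D_\lambda]$-homology isomorphism.

\smallskip
\emph{Step 4: the lift.}
Polar coordinates embed $S^1\times\R$ as an open subset of $\R^2$. Using this $k$ times, we embed $\T^k\times\R$ as an open subset of $\R^{k+1}$. Let $\omega\co S^{k+1}\to\Sigma\T^k_+$ be the collapse. Then $\Sigma q\circ\omega$ is the collapse of $S^{k+1}$ onto an open subset homeomorphic to $\R^{k+1}$, so it has degree $\pm1$. After composing $\omega$ with a reflection if necessary, $\Sigma q\circ\omega\simeq\id$. Define $\sigma_\lambda$ to be the composite
\[
\Sigma X_\lambda^+\xrightarrow{\Sigma\tau^+}M_+\wedge S^{k+1}\xrightarrow{\id\wedge\omega}M_+\wedge\Sigma\T^k_+\xrightarrow{\Sigma c_+}\Sigma(\overline{X}_\lambda)_+\,.
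\]
By (\ref{eq:square}) we have $\Sigma\zeta_\lambda\circ\sigma_\lambda\simeq\Sigma(\phi^+\circ\tau^+)$, and Step 3 completes the proof. \qed

\subsection{Inverting fewer primes}
For an individual summand, \cite[Theorem 4.1]{AGG} inverts only the primes that come from blocks with $|a|>1$. We recover this by treating the blocks with $|a|=1$ with the polar decomposition, as Crabb \cite{Crabb} does in his proof of Miller's theorem. The space $\overline{X}_\lambda$, which is the image of $c$, is denoted $F^\lambda\Hom(\Z^n,U(m))$ in \cite{AGG}.

\begin{theorem}
After inverting $D'=\prod_{|a|>1}\lambda_a!$, the map $\zeta_\lambda$ has a stable section up to homotopy.
\end{theorem}

\begin{proof}
Let $G=U(m)$ and $l=\sum_{|a|>1}|a|\lambda_a$, and put
\[
K=\prod_{|a|=1}U(\lambda_a)\,,\qquad H=U(\lambda_0)\times K\times\prod_{|a|>1}U(1)^{\lambda_a}\subseteq U(\lambda)\,.
\]
The group $H$ acts by conjugation on $K$ and on its Lie algebra $\kf$, and trivially on $\T^l$. The Cayley transform embeds $\kf\times\R^l$ equivariantly as an open subset of $K\times\T^l$. This gives a collapse
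\[
q'\co Y':=\bigl(G\times_H(K\times\T^l)\bigr)_+\to Y:=\bigl(G\times_H(\kf\times\R^l)\bigr)^+\,.
\]
Repeat Steps 1 and 2, choosing lines and imposing regularity only in the blocks with $|a|>1$. In the blocks with $|a|=1$, the factor $K$ supplies the one unitary operator that is needed. We obtain maps $c'\co Y'\to(\overline{X}_\lambda)_+$, $\phi'\co Y\to X_\lambda^+$ and $\tau'\co X_\lambda^+\to Y$ with $\zeta_\lambda c'=\phi'q'$. The composite $\phi'\tau'$ applies $h$ to the leading operators with $|a|>1$. Its degree on each fibre over $B$ is $D'$, so by Lemma \ref{lem:family} it is a stable equivalence once $D'$ is inverted. It remains to find a stable section of $q'$.

The polar decomposition $(g,A)\mapsto g\exp(A)$ is an $H$-equivariant open embedding of $K\times\sqrt{-1}\,\kf$ in $\kf\oplus\sqrt{-1}\,\kf$. The $H$-representation $\sqrt{-1}\,\kf$ is a direct summand of $\cH=\cH(\C^m)$, so $K\times\cH$ embeds equivariantly as an open subset of $\kf\times\cH$. Take the product with the embedding $\T^l\times\R\to\R^{l+1}$ of Step 4, apply $G\times_H-$, and collapse. The bundle $G\times_H\cH$ is trivial, because $\cH$ is a $G$-representation. So the result is a map $\Sigma^{m^2+1}Y\to\Sigma^{m^2+1}Y'$.

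Its composite with $\Sigma^{m^2+1}q'$ is a fibrewise self-map of the Thom space of a vector bundle over the simply-connected manifold $G/H$. On each fibre it is the collapse onto an open subset homeomorphic to that fibre, so it has degree $\pm1$ there. By the Thom isomorphism it is a stable equivalence, and hence $q'$ has a stable section.
\end{proof}

\end{document}
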